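\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\begin{document}
\title{On Locally Irregular Decompositions of Doubled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Local Irregularity Conjecture for $2$-multigraphs states that doubling every edge of a connected graph other than $K_2$ yields a multigraph which decomposes into two submultigraphs, neither having adjacent vertices of equal degree. We prove this conjecture for all graphs with minimum degree $\delta\geq 64$. The number of parts is optimal, and the conjecture remains open for smaller $\delta$. The proof combines flows in maximum cuts, parity subgraphs of small degree and a recent theorem of Wu and Yang on products of linear forms.
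\end{abstract}

\maketitle

\section{Introduction}

In 2022 Grzelec and Wo\'zniak~\cite{GW} proposed a problem which links the 1--2--3 Conjecture with edge decompositions. A multigraph is \emph{locally irregular} if none of its edges joins two vertices of the same degree. For a finite simple graph $G$, let ${}^2G$ be the multigraph obtained by replacing each edge of $G$ with two parallel edges. The following is known as the \emph{Local Irregularity Conjecture for $2$-multigraphs}.

\begin{conjecture}\label{Conj}
For every connected graph $G\neq K_2$, the multigraph ${}^2G$ can be decomposed into two locally irregular submultigraphs.
\end{conjecture}

Grzelec and Wo\'zniak verified it for cycles, wheels, complete multipartite graphs and bipartite graphs~\cite{GW}, and later for cacti~\cite{GWcacti}. Grzelec, Onderko and Wo\'zniak~\cite{GOW} added split graphs and regular graphs. They also showed that three parts suffice for subcubic graphs and four for planar graphs. In the regular case the conjecture is equivalent to the 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, which was proved by Keusch~\cite{Keusch3}. Indeed, two vertices of the same degree in ${}^2G$ are distinguished in one part exactly when they are distinguished in the other. For vertices of different degrees these are two separate requirements, and this is the main difficulty of the general problem.

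The corresponding question for simple graphs goes back to Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}. After a correction by Sedlar and \v{S}krekovski~\cite{SS}, it is expected that three locally irregular subgraphs suffice for every connected graph which has such a decomposition at all, with one exception. Bensmail, Merker and Thomassen~\cite{BMT} proved that $328$ subgraphs suffice. This was lowered to $220$ by Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS}, and recently to $18$ by Lintzmayer, Mota, Sambinelli and dos Santos~\cite{LMSS}. A decomposition of $G$ gives one of ${}^2G$, so the last result supersedes the general bound $76$ from~\cite{GW}. In the same way, a theorem of Przyby{\l}o~\cite{P} implies that ${}^2G$ decomposes into three locally irregular parts if $\delta(G)\geq 10^{10}$. To the best of our knowledge, no lower bound on the minimum degree was known to guarantee two parts.

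In this paper we show that $\delta(G)\geq 64$ is enough, see Theorem~\ref{Main} below. Nothing is assumed about the maximum degree, the chromatic number or the connectivity of $G$. Two parts are necessary whenever $G$ has adjacent vertices of equal degree.

\section{Basic Tools}

We begin with a property of maximum cuts. It is a reformulation of the flow lemma of Keusch~\cite[Lemma~2]{Keusch4}, and we include the short proof. Given a cut $(S,T)$ of a graph, we call an edge \emph{inner} if both its ends lie in $S$ or both lie in $T$, and \emph{crossing} otherwise.

\begin{observation}\label{Flow}
Let $(S,T)$ be a maximum cut of a graph $H$. Let every inner edge $e$ be oriented and be given a sign $\varepsilon(e)\in\{-1,1\}$, and set
$$f(v)=\sum_{e\ {\rm enters}\ v}\varepsilon(e)-\sum_{e\ {\rm leaves}\ v}\varepsilon(e).$$
Then the crossing edges can be given values $\varphi(e)\in\{-1,0,1\}$ whose sum at every vertex $v$ equals $f(v)$.
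\end{observation}
\begin{pf}
Let $\sigma=f$ on $S$ and $\sigma=-f$ on $T$. Every inner edge contributes $1$ to the value of $\sigma$ at one of its ends and $-1$ at the other. Hence $\sigma$ sums to zero, and for each $W\subseteq V(H)$ the sum of $\sigma$ over $W$ is at most the number of inner edges with exactly one end in $W$. This number does not exceed the number of crossing edges with exactly one end in $W$, since otherwise moving every vertex of $W$ to the opposite side would enlarge the cut. By the Max-Flow Min-Cut Theorem there is an integral flow on the crossing edges, of value at most $1$ in either direction on each of them, with net outflow $\sigma(v)$ at every vertex $v$. We take for $\varphi(e)$ the net flow along $e$ from $S$ to $T$. \qed
\end{pf}

The next result is a special case of the orientation theorem of Nash-Williams~\cite{NW}.

\begin{theorem}[\textbf{Nash-Williams}]\label{NWth}
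Every $2$-edge-connected multigraph has a strongly connected orientation in which the indegree and the outdegree of each vertex differ by at most $1$.
\end{theorem}

It is known that a $2$-edge-connected graph has a spanning tree which uses roughly at most half of the edges at each vertex, see Czumaj and Strothmann~\cite{CS}. We need a variant for graphs that may have bridges or be disconnected.

\begin{lemma}\label{Join}
Let $C$ be a bipartite graph with sides $X,Y$ and minimum degree at least $2$. There is a set $Z\subseteq Y$, no two vertices of which have a common neighbour in $C$, with the following property. For every function $q:V(C)\setminus Z\to\{0,1\}$ there is a spanning subgraph $O$ of $C$ such that
\begin{itemize}
\item[(i)] $d_O(v)\equiv q(v)\pmod 2$ and $d_O(v)\leq\lceil d_C(v)/2\rceil+1$ for $v\notin Z$;
\item[(ii)] $d_O(v)\leq\lceil d_C(v)/2\rceil+2$ for $v\in Z$.
\end{itemize}
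\end{lemma}
\begin{pf}
Consider the components of the graph obtained from $C$ by deleting all bridges. Call such a component \emph{terminal} if it is incident with at most one bridge. A terminal component is not a single vertex, so it contains a cycle and therefore at least two vertices of $Y$. Choose one of its vertices in $Y$ which is not an end of a bridge, and let $Z$ consist of the chosen vertices. All neighbours of a chosen vertex lie in its own terminal component, so no two vertices of $Z$ have a common neighbour.

Add a new vertex $z_0$ and join it to every vertex of $Z$ by two parallel edges. Each component of $C$ contains a terminal component, and so does each of the two sides of every bridge. The resulting multigraph $C^+$ is thus $2$-edge-connected. Orient it as in Theorem~\ref{NWth} and take a spanning tree $D$ with all arcs directed towards $z_0$. Every $v\neq z_0$ has one outgoing arc in $D$ and at most $\lceil d_{C^+}(v)/2\rceil$ incoming ones, so its degree in $D$ obeys the bound in (i) or (ii).

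Extend $q$ by $0$ on $Z$. Going from the leaves of $D$ towards $z_0$, keep or discard the outgoing arc of each vertex $v$ so that the number of kept edges at $v$ has parity $q(v)$. The kept edges not incident with $z_0$ form the required subgraph. \qed
\end{pf}

Our last tool comes from the recent proof of Saxton's permanent conjecture~\cite{Saxton} by Wu and Yang. It is the case of two-element lists in~\cite[Proposition~1.4]{WY}, which follows from~\cite[Theorem~1.2]{WY} and the Combinatorial Nullstellensatz~\cite{Alon}. A variable \emph{occurs} in a form if its coefficient is nonzero.

\begin{theorem}[\textbf{Wu and Yang}]\label{WYth}
Let $L_1,\ldots,L_m$ be real linear forms in $n$ variables, and let $F_1,\ldots,F_m$ be nonempty finite sets of real numbers. Suppose that for every nonempty $I\subseteq\{1,\ldots,m\}$ at least
$$\sum_{i\in I}\left(|F_i|+1\right)-1$$
variables occur in some $L_i$ with $i\in I$. Then there is $\xi\in\{0,1\}^n$ such that $L_i(\xi)\notin F_i$ for all $i$.
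\end{theorem}

The theorem applies equally to affine forms, as the constant term of $L_i$ can be absorbed by a translation of $F_i$.

\section{General Idea of Proof}

We shall prove the following, cf. Conjecture~\ref{Conj}.

\begin{theorem}\label{Main}
If $G$ is a graph with minimum degree $\delta\geq 64$, then ${}^2G$ can be decomposed into two locally irregular submultigraphs.
\end{theorem}

Let $G=(V,E)$, and let $d(v)$ always denote the degree of $v$ in $G$. We call the two parts \emph{red} and \emph{blue}, and describe a decomposition by the weighting $w:E\to\{0,1,2\}$ which counts the red copies of each edge. The red and blue degrees of $v$ are then
$$r(v)=\sum_{u\in N(v)}w(uv)\qquad{\rm and}\qquad b(v)=2d(v)-r(v).$$
We say that an edge $uv$ is \emph{safe} if both of the following hold:
$$w(uv)=0\ \ {\rm or}\ \ r(u)\neq r(v);\qquad\quad w(uv)=2\ \ {\rm or}\ \ b(u)\neq b(v).$$
Our goal is to make all edges safe. As $r(v)\equiv b(v)\pmod 2$ for every $v$,
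\begin{equation}\label{ParitySafe}
uv\ {\rm is\ safe\ whenever}\ r(u)\not\equiv r(v)\pmod 2.
\end{equation}
This was the starting point for bipartite graphs in~\cite{GW}.

For edges whose ends have the same parity of $r$ we use the lemma below. It develops the maximum cut argument from Keusch's proof of the 1--2--3 Conjecture~\cite{Keusch3}. Two additions allow it to control both colours. Edges whose ends have degrees of different parity are weighted in advance, and the vertices are processed in the order of their degrees. For $U\subseteq V$, let $H_U$ be the graph on $U$ formed by the edges $uv$ of $G[U]$ with $d(u)\equiv d(v)\pmod 2$.

\begin{lemma}\label{Mod4}
For every $U\subseteq V$ and $\pi\in\{0,1\}$ there is a function $\kappa:U\to\mathbb{Z}$ satisfying
\begin{equation}\label{KappaParity}
\kappa(v)\equiv\pi+d_{H_U}(v)\pmod 2\qquad{\rm for}\ v\in U
\end{equation}
with the following property. For every $g:U\to\mathbb{Z}$ with $g\equiv\kappa\pmod 4$ there is a weighting $w:E(G[U])\to\{0,1,2\}$ such that, for
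$$r(v)=g(v)+\sum_{u\in N(v)\cap U}w(uv)\qquad{\rm and}\qquad b(v)=2d(v)-r(v),$$
all edges of $G[U]$ are safe and $r(v)\equiv\pi\pmod 2$ for all $v\in U$.
\end{lemma}
\begin{pf}
Let $(S,T)$ be a maximum cut of $H=H_U$. Set $\rho(v)=\pi$ for $v\in S$ and $\rho(v)=\pi+2$ for $v\in T$. We shall achieve
\begin{equation}\label{Residue}
r(v)\equiv\rho(v)\pmod 4\qquad{\rm for}\ v\in U.
\end{equation}
Then every crossing edge $uv$ of $H$ is safe whatever its weight, because $2d(u)\equiv 2d(v)\pmod 4$ and so both $r(u)-r(v)$ and $b(u)-b(v)$ are congruent to $2$ modulo $4$.

Consider next an edge $uv$ of $G[U]$ outside $H$, so that $d(u)-d(v)$ is odd. If $\rho(u)\neq\rho(v)$, we set $w(uv)=2$, and (\ref{Residue}) gives $r(u)\neq r(v)$. If $\rho(u)=\rho(v)$, we set $w(uv)=0$, and (\ref{Residue}) gives $b(u)-b(v)\equiv 2\pmod 4$. In both cases the edge is safe. Let $m(v)$ be the total weight of these edges at $v$; it is even.

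Order $U$ by nondecreasing degree in $G$ and orient each inner edge of $H$ towards its later end. Let $k(v)$ be the number of inner edges entering $v$. We define
$$\kappa(v)=\rho(v)-m(v)-d_H(v)+2k(v),$$
which satisfies (\ref{KappaParity}). Given $g\equiv\kappa\pmod 4$, put
$$c(v)=g(v)+m(v)+d_H(v)-2k(v),\qquad{\rm so\ that}\qquad c(v)\equiv\rho(v)\pmod 4.$$

Suppose that signs $\varepsilon(e)$ have been chosen for the inner edges, and that $y(v)$ of the edges entering $v$ are positive. Take $\varphi$ from Observation~\ref{Flow}. Give every inner edge the weight $1+\varepsilon(e)$ and every crossing edge the weight $1+\varphi(e)$. In the sum at $v$ the signs of the edges leaving $v$ cancel, while those of the edges entering $v$ are counted twice. The total weight of the edges of $H$ at $v$ is thus $d_H(v)+2(2y(v)-k(v))$, and
\begin{equation}\label{rValue}
r(v)=c(v)+4y(v).
\end{equation}
In particular, (\ref{Residue}) holds for any choice of signs.

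It remains to choose the signs so that the inner edges are safe. We go through $U$ in the fixed order, and at each vertex $v$ we choose the signs of the edges $u_1v,\ldots,u_kv$ entering it, where $k=k(v)$. By (\ref{rValue}) the values $r(u_i)$ are already determined. Since $u_i$ and $v$ lie on the same side of the cut, the numbers $\alpha_i=(r(u_i)-c(v))/4$ are integers. Let $y$ be the least nonnegative integer such that
$$\left|\{i:\alpha_i\leq y\}\right|\leq y.$$
Clearly $y\leq k$. If $y\geq 1$, then by minimality at least $y$ indices satisfy $\alpha_i\leq y-1$. Hence, also for $y=0$, exactly $y$ indices satisfy $\alpha_i<y$ and all the others satisfy $\alpha_i>y$.

We make $u_iv$ positive if $\alpha_i<y$ and negative otherwise, so $y(v)=y$. A positive edge has weight $2$ and $r(v)>r(u_i)$. A negative edge has weight $0$ and $r(v)<r(u_i)$, which together with $d(v)\geq d(u_i)$ gives $b(v)>b(u_i)$. All these edges are therefore safe. \qed
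\end{pf}

To see how the lemma may be used, suppose that $V=X\cup Y$, where $X$ is an independent set. If the edges between $X$ and $Y$ can be weighted so that their sum is even at every vertex of $X$ and congruent to $\kappa(v)$ modulo $4$ at every $v\in Y$, then Lemma~\ref{Mod4} with $U=Y$ and $\pi=1$, together with (\ref{ParitySafe}), makes all edges safe. This is the scheme of~\cite{Keusch3}.

In our setting it cannot be followed directly. A vertex of $Y$ may have just one neighbour in $X$, as happens in nearly complete graphs, and one edge reaches only three of the four residues. We therefore take a larger set $X$, which need not be independent, and proceed as follows:
\begin{itemize}
\item the partition is chosen so that each vertex of $Y$ has at least eight neighbours in $X$, while each vertex of $X$ has most of its neighbours in $Y$;
\item the parities are fixed by a subgraph from Lemma~\ref{Join}, which leaves about half of the edges between $X$ and $Y$ unused at every vertex;
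\item a few vertices of $Y$ may receive the wrong parity, but each vertex of $X$ is adjacent to at most one of them;
\item most of the unused edges are grouped into pairs which move weight between two vertices of $X$ without affecting $Y$, and these pairs provide enough variables for Theorem~\ref{WYth}.
\end{itemize}
A similar pairing of edges at a common end is used for simple graphs in~\cite{LMSS}.

\section{Proof of Theorem~\ref{Main}}

\subsection{Basic Partition}

Let $G=(V,E)$ have minimum degree at least $64$. For $A\subseteq V$ we write $d_A(v)$ for the number of neighbours of $v$ in $A$. Following a classical argument of Lov\'asz~\cite{Lovasz}, choose a partition $V=X\cup Y$ which minimises
$$8\,|E(G[X])|+|E(G[Y])|.$$
Moving a single vertex cannot decrease this quantity. Hence $8d_X(x)\leq d_Y(x)$ for $x\in X$ and $d_Y(v)\leq 8d_X(v)$ for $v\in Y$. The second inequality gives $d_X(v)\geq 64/9>7$, so
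\begin{equation}\label{Ydeg}
d_X(v)\geq 8\qquad{\rm for}\ v\in Y.
\end{equation}
The first gives $d_Y(x)-4d_X(x)=d(x)-5d_X(x)\geq\frac49d(x)>28$, so
\begin{equation}\label{Xdeg}
d_Y(x)\geq 4d_X(x)+28\qquad{\rm for}\ x\in X.
\end{equation}
Let $C$ be the bipartite graph formed by all edges between $X$ and $Y$. It has minimum degree at least $8$.

\subsection{Parities}

For $v\in Y$ put $h(v)=d_{H_Y}(v)$. Let $Z\subseteq Y$ be the set given by Lemma~\ref{Join} for $C$. By that lemma there is a spanning subgraph $O$ of $C$, obeying the degree bounds in (i) and (ii), such that $d_O(x)$ is even for all $x\in X$ and $d_O(v)+h(v)$ is odd for all $v\in Y\setminus Z$. For $\pi=0,1$ define
$$Y_\pi=\{v\in Y: d_O(v)+h(v)\equiv\pi\pmod 2\}.$$
Then $Y_0\subseteq Z$. Recall that every vertex of $X$ has at most one neighbour in $Z$.

Let $\kappa$ be the function on $Y$ obtained by applying Lemma~\ref{Mod4} to $U=Y_0$ with $\pi=0$ and to $U=Y_1$ with $\pi=1$. We fix the following weights:
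\begin{itemize}
\item[($1^\circ$)] every edge of $O$ has weight $1$;
\item[($2^\circ$)] an edge between $Y_0$ and $Y_1$ has weight $1$ if it belongs to $H_Y$, and weight $0$ otherwise.
\end{itemize}
At a vertex $v\in Y_\pi$ these weights sum to $d_O(v)+h(v)-d_{H_{Y_\pi}}(v)$. By the definition of $Y_\pi$ and (\ref{KappaParity}),
\begin{equation}\label{RightParity}
d_O(v)+h(v)-d_{H_{Y_\pi}}(v)\equiv\kappa(v)\pmod 2.
\end{equation}
All remaining edges incident with $X$ will receive even weights. Consequently $r(x)$ will be even for every $x\in X$.

\subsection{Switches}

Call the edges of $C$ outside $O$ \emph{free}, and let $t(v)$ be the number of free edges at $v\in Y$. By (\ref{Ydeg}) and Lemma~\ref{Join},
$$t(v)\geq\left\lfloor\frac{d_X(v)}2\right\rfloor-1\geq 3\ \ {\rm for}\ v\in Y\setminus Z,\qquad t(v)\geq 2\ \ {\rm for}\ v\in Z.$$
Let $B$ be the bipartite graph formed by the free edges between $X$ and $Y\setminus Z$. As each $x\in X$ has at most one neighbour in $Z$,
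\begin{equation}\label{Bdeg}
d_B(x)\geq\left\lfloor\frac{d_Y(x)}2\right\rfloor-2\qquad{\rm for}\ x\in X.
\end{equation}

For $v\in Y\setminus Z$ let $s(v)=1$ if $t(v)$ is odd and $s(v)=2$ if $t(v)$ is even. Since $t(v)\geq 3$, we have $s(v)/t(v)\leq 1/2$. Assign the number $s(v)/t(v)$ to every edge of $B$ at $v$. These numbers sum to $s(v)$ at each $v\in Y\setminus Z$, and to at most $d_B(x)/2$ at each $x\in X$. The incidence matrix of a bipartite graph is totally unimodular. We can therefore select a set of edges of $B$ containing exactly $s(v)$ edges at each $v\in Y\setminus Z$ and at most $\lceil d_B(x)/2\rceil$ edges at each $x\in X$. The selected edges, and all free edges incident with $Z$, are called \emph{reserved}. Every vertex of $Y$ is incident with a reserved edge.

At each $v\in Y\setminus Z$ the number of free edges that are not reserved is even, and we split them arbitrarily into pairs. Such a pair $\{vx,vx'\}$ is a \emph{switch}, and the distinct vertices $x,x'\in X$ are its \emph{ends}. Let $p(x)$ be the number of switches having $x$ as an end. By (\ref{Bdeg}) and (\ref{Xdeg}),
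\begin{equation}\label{pBound}
p(x)\geq\left\lfloor\frac{d_B(x)}2\right\rfloor\geq\left\lfloor\frac{d_Y(x)}4\right\rfloor-1\geq d_X(x)+6.
\end{equation}
We introduce variables with values in $\{0,1\}$, to be fixed at the very end:
\begin{itemize}
\item[($3^\circ$)] each switch $P=\{vx,vx'\}$, with its ends taken in an arbitrary fixed order, has a variable $\xi_P$, and $w(vx)=2\xi_P$, $w(vx')=2-2\xi_P$;
\item[($4^\circ$)] each edge $e$ of $G[X]$ has a variable $\eta_e$, and $w(e)=2\eta_e$.
\end{itemize}
A switch always contributes exactly $2$ to the red degree of its vertex in $Y$.

\subsection{Weighting of $G[Y]$}

For $v\in Y_\pi$ let $g(v)$ be the total weight of the edges joining $v$ to $V\setminus Y_\pi$. Only the reserved edges among them are still unweighted, and $g(v)$ does not depend on the variables. We complete the weighting outside $G[X]$ in two steps:
\begin{itemize}
\item[($5^\circ$)] at each $v\in Y$ we give one reserved edge the weight $0$ or $2$, and all other reserved edges the weight $0$, so that $g(v)\equiv\kappa(v)\pmod 4$;
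\item[($6^\circ$)] we weight $G[Y_0]$ and $G[Y_1]$ by Lemma~\ref{Mod4} with this function $g$.
\end{itemize}
Step ($5^\circ$) is possible by (\ref{RightParity}), and the choices at different vertices involve different edges. The red degree of every $v\in Y_\pi$ is now a constant congruent to $\pi$ modulo $2$. All edges of $G[Y_0]$ and $G[Y_1]$ are safe for any values of the variables.

\subsection{The Linear Forms}

For $x\in X$ the red degree $r(x)$ is an affine form in the variables. The variable $\eta_e$ has coefficient $2$ in the red degrees of the two ends of $e$. The variable $\xi_P$ has coefficient $2$ in the red degree of one end of $P$ and $-2$ in that of the other. Neither occurs in any other red degree. We impose two kinds of conditions.

For every edge $e=xx'$ of $G[X]$, with its ends in an arbitrary fixed order, we require
\begin{equation}\label{EdgeForm}
L_e:=r(x)-r(x')-2(1-\eta_e)\bigl(d(x)-d(x')\bigr)\neq 0.
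\end{equation}
For every $x\in X$ having a neighbour $z\in Y_0$, which is then unique, we require
\begin{equation}\label{VertexForm}
L_x:=r(x)\notin\bigl\{r(z),\ r(z)+2d(x)-2d(z)\bigr\}.
\end{equation}

We check the hypothesis of Theorem~\ref{WYth}. Consider a nonempty family of these forms, say $L_e$ for $e\in F$ and $L_x$ for $x\in Q$. It suffices to show that at least $2|F|+3|Q|$ variables occur in it. Let $W\subseteq X$ consist of $Q$ and the ends of all edges in $F$.

Suppose that a switch $P$ has an end $x\in W$. If $x\in Q$, then $\xi_P$ has coefficient $\pm2$ in $L_x$. Otherwise $x$ is an end of some $e\in F$, and $\xi_P$ has coefficient $\pm 2$ or $\pm 4$ in $L_e$. So $\xi_P$ occurs in the family. Every switch has two ends, so by (\ref{pBound}) the number of such variables is at least
$$\frac12\sum_{x\in W}p(x)\geq\frac12\sum_{x\in W}d_X(x)+3|W|\geq|F|+3|W|.$$

Now let $e\in F$. If $e$ has an end $x\in Q$, then $\eta_e$ occurs in $L_x$. If $e$ shares an end with another edge $e'\in F$, then $\eta_e$ has coefficient $\pm2$ in $L_{e'}$. The edges of $F$ to which neither case applies form a matching in $W\setminus Q$. Hence at least $|F|-|W\setminus Q|$ of the variables $\eta_e$ occur in the family.

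Altogether the number of variables that occur is at least
$$2|F|+3|W|-|W\setminus Q|\geq 2|F|+3|Q|.$$
By Theorem~\ref{WYth} the variables can be given values in $\{0,1\}$ so that all conditions (\ref{EdgeForm}) and (\ref{VertexForm}) hold. This completes the definition of $w$.

\subsection{Final Analysis}

The red degrees are even on $X\cup Y_0$ and odd on $Y_1$. Every edge with exactly one end in $Y_1$ is thus safe by (\ref{ParitySafe}). The edges of $G[Y_0]$ and $G[Y_1]$ are safe by ($6^\circ$).

If $x\in X$ is adjacent to $z\in Y_0$, then (\ref{VertexForm}) says precisely that $r(x)\neq r(z)$ and $b(x)\neq b(z)$. So $xz$ is safe.

Finally, let $e=xx'$ be an edge of $G[X]$. If $\eta_e=1$, then $w(e)=2$ and $L_e=r(x)-r(x')$. If $\eta_e=0$, then $w(e)=0$ and $L_e=b(x')-b(x)$. In both cases $e$ is safe by (\ref{EdgeForm}).

All edges are safe, so the red and the blue submultigraph of ${}^2G$ are locally irregular. \qed

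\section{Remarks}

Theorem~\ref{Main} does not settle Conjecture~\ref{Conj} in full, as it says nothing about graphs with a vertex of degree less than $64$. The degree assumption is used only to obtain (\ref{Ydeg}) and (\ref{Xdeg}), so the conclusion holds for every graph with a vertex partition satisfying these two inequalities.

The constant $64$ can probably be lowered, since the proof allows for losing about half of the edges of $C$ to $O$ and half of the rest to the reserved edges. We do not expect such savings to reach all graphs. Lemma~\ref{Mod4} holds for arbitrary degrees, but its application needs a free edge at the vertices of $Y$, and a vertex supplies a switch only if it has several free edges. Vertices of degree three or four appear to require a different idea.

\end{document}
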